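\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{def*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\title[Cw-expansivity on every closed smooth manifold]{Beyond surfaces: continuum-wise expansivity\\ on every closed smooth manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
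We prove that every diffeomorphism of a closed manifold of dimension at least two is a uniform limit of continuum-wise expansive homeomorphisms. In particular, such homeomorphisms exist on every closed smooth manifold of dimension at least two, the three-sphere included, and they are dense among the homeomorphisms of any closed three-manifold. The non-wandering sets of our examples are antipodal quotients of topologically hyperbolic systems, so they have the L-shadowing property and contain arbitrarily small topological semi-horseshoes. As an application, we show that a generic homeomorphism of a closed three-manifold has continuum-wise expansive monotone factors with arbitrarily small fibers.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Expansivity is one of the basic topological features of hyperbolic dynamics, and it restricts the space on which the dynamics takes place. Lewowicz \cite{Le} and Hiraide \cite{Hi} proved that expansive homeomorphisms of closed surfaces are pseudo-Anosov, so there are none on the sphere. In dimension three, Vieitez \cite{Vi} showed that an expansive $C^{1+\alpha}$ diffeomorphism without wandering points can only live on the torus. Kato \cite{Ka} introduced a weaker notion, in which the dynamics has to stretch continua instead of separating pairs of points. It is still strong enough to force finite dimension and, on spaces of positive dimension, positive entropy. Recall that a \emph{continuum} is a non-empty compact connected set, and that it is \emph{non-trivial} if it has more than one point.

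\begin{def*}
A homeomorphism $f$ of a compact metric space is \emph{continuum-wise expansive}, or \emph{cw-expansive}, if there is $\eta>0$ such that
$$\sup_{i\in\Z}\diam f^i(C)>\eta$$
for every non-trivial continuum $C$.
\end{def*}

The first question about this notion is which manifolds support it. The circle does not. The two-sphere does: an example is the quotient of a linear Anosov map of the torus by the antipodal map, considered by Walters \cite{Wa}. Many other examples on surfaces are now known (see \cite{AAV,ACC,SDV}), and Artigue \cite{Ar} proved that cw-expansive homeomorphisms are dense among the homeomorphisms of a closed surface. In higher dimensions, the examples we know of come from expansive systems and from products and finite quotients of those above (see \cite{ACCV2}). We know of no earlier example on $\mathbb{S}^3$, and of no density result in any dimension greater than two. Our first theorem solves the existence problem for smooth manifolds, and it does so near every diffeomorphism. Throughout the paper, $M$ is a closed connected smooth manifold of dimension $n\geq2$, and $d$ denotes both a Riemannian distance and the uniform distance between maps.

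\begin{mainthm}\label{density}
For every diffeomorphism $f$ of $M$ and every $\eps>0$ there is a cw-expansive homeomorphism $g$ of $M$ with $d(f,g)<\eps$.
\end{mainthm}

Let $\mathcal{H}(M)$ be the space of homeomorphisms of $M$ that are isotopic to a diffeomorphism. It is open in the space of all homeomorphisms, which is locally contractible \cite{EK}. If $n\leq3$, every homeomorphism is a uniform limit of diffeomorphisms \cite{Mun}, so $\mathcal{H}(M)$ is the whole space. If $n\geq5$, diffeomorphisms are dense in $\mathcal{H}(M)$ \cite{Mu}. Thus Theorem \ref{density} has the following direct consequence.

\begin{mainclly}\label{every}
Every closed smooth manifold of dimension $n\geq2$ supports cw-expansive homeomorphisms. If $n\neq4$, they are dense in $\mathcal{H}(M)$. In particular, they are dense among all the homeomorphisms of a closed three-manifold.
\end{mainclly}

Structurally stable diffeomorphisms are $C^0$-dense among diffeomorphisms \cite{Sh,SS}, but they usually fail to be cw-expansive for two reasons. They have sinks and sources, and their saddles of different indices are joined by heteroclinic manifolds of positive dimension. Our way of removing these obstructions resembles in two respects the work of Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} on the L-shadowing property, which was introduced in \cite{CC}.

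\begin{def*}
A homeomorphism $f$ of a compact metric space has the \emph{L-shadowing property} if for each $\eps>0$ there is $\delta>0$ with the following property. Whenever the errors $d(f(x_i),x_{i+1})$ of a sequence $(x_i)_{i\in\Z}$ are at most $\delta$ and tend to zero as $|i|\to\infty$, there is a point $z$ such that the distances $d(f^i(z),x_i)$ are at most $\eps$ and tend to zero as $|i|\to\infty$.
\end{def*}

The first resemblance is to their study of the example on the sphere. An antipodal quotient of a hyperbolic system is an open factor of it, so it keeps the L-shadowing property. It loses expansivity through \emph{arbitrarily small topological semi-horseshoes}: compact sets with uniformly small iterates, on which a power of the map is semi-conjugate to a shift. These are no obstruction to cw-expansivity, and the quotient is topologically much simpler than the original space. We take antipodal quotients of solenoids. They are simple enough to be inserted in the stable disc of any handle, and they reduce the stable continua there to dimension one.

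The second resemblance is that dynamical balls can be controlled through their asymptotic part (see \cite[Lemma 3.3 and Proposition 4.2]{ACCV}). In our construction, a continuum whose whole orbit is small must be asymptotic to a point in the future. This confines it to a stable segment, and one perturbation away from the non-wandering set prevents such segments from having a small past. The resulting recurrent dynamics is explicit.

\begin{mainthm}\label{omega}
The homeomorphism $g$ of Theorem \ref{density} can be chosen so that its restriction to the non-wandering set $\Omega(g)$ is a finite-to-one open factor of an expansive homeomorphism with the shadowing property. This restriction has the L-shadowing property, finite entropy and dense periodic points, and it contains arbitrarily small topological semi-horseshoes.
\end{mainthm}

Three tools come from earlier work. We start from the fitted diffeomorphisms of Smale, Shub and Sullivan \cite{Sm,Sh,SS}. We turn non-invertible maps into homeomorphisms with Brown's theorem on inverse limits \cite{Br}, as Barge and Martin \cite{BM} did to construct attractors. The idea of obtaining expansivity by choosing the relative position of stable and unstable sets in the wandering region goes back to Franks and Robinson \cite{FR}.

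Generic homeomorphisms are not cw-expansive, since they have small periodic trapping regions. Artigue \cite{Ar} showed that on surfaces they are nevertheless extensions of cw-expansive homeomorphisms with small connected fibers. Our last result is a version of this in higher dimensions. Here the factor is a compact metric space, which we do not claim to be a manifold.

\begin{mainclly}\label{generic}
If $n\neq4$, then a generic $f\in\mathcal{H}(M)$ has, for every $\eps>0$, a cw-expansive factor whose fibers are continua of diameter less than $\eps$.
\end{mainclly}

Our examples are not transitive, and we prove the L-shadowing property only on their non-wandering sets (see Question \ref{question}). We do not treat manifolds without a smooth structure.

In Section 2 we discuss inverse limits and the antipodal quotients of solenoids. In Section 3 we insert these quotients in the handles of a fitted diffeomorphism. Section 4 eliminates the asymptotic continua and proves Theorem \ref{density}, and Section 5 proves Theorem \ref{omega} and Corollary \ref{generic}.

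\section{Inverse limits and antipodal quotients}

In this section we prepare the passage from maps to homeomorphisms and describe the models for the recurrent dynamics. For a continuous onto map $G\colon M\to M$, let
$$X_G=\{(z_i)_{i\in\Z}\in M^{\Z}: G(z_i)=z_{i+1}\text{ for every }i\in\Z\}.$$
We write $\pi_i(z)=z_i$ and denote by $\sigma$ the shift, so that $\pi_i\circ\sigma=\pi_{i+1}$. Each $\pi_i$ is onto. We need a relative form of Brown's theorem \cite{Br}, and we include a proof by the standard Baire category argument.

\begin{lemma}\label{brown}
Let $A\subset M$ be a possibly empty set with $G^{-1}(A)\subset A$. Suppose that $G$ is a uniform limit of homeomorphisms that agree with $G$ on $G^{-1}(A)$. Then $\pi_0$ is a uniform limit of homeomorphisms $h\colon X_G\to M$ that agree with $\pi_0$ on $\pi_0^{-1}(A)$. In particular, $h\circ\sigma\circ h^{-1}$ can be taken arbitrarily close to $G$.
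\end{lemma}

\begin{proof}
Consider the maps $\psi\circ\pi_{-j}$, where $j\geq0$ and $\psi$ is a homeomorphism of $M$, that agree with $\pi_0$ on $\pi_0^{-1}(A)$. Let $\mathcal{F}$ be their uniform closure. It is a complete space that contains $\pi_0$, and all its elements are onto and agree with $\pi_0$ on $\pi_0^{-1}(A)$.

If $G'$ is one of the approximating homeomorphisms and $l\geq1$, then $\psi\circ(G')^l\circ\pi_{-j-l}$ is again one of the maps above, because $z_0\in A$ implies $z_{-i}\in G^{-1}(A)$ for every $i\geq1$. It tends to $\psi\circ\pi_{-j}$ as $G'\to G$. Its fibers are those of $\pi_{-j-l}$, whose diameters tend uniformly to zero as $l\to\infty$. Hence, for each $r\geq1$, the open set of maps in $\mathcal{F}$ whose fibers have diameter less than $1/r$ is dense. By Baire's theorem, injective maps are dense in $\mathcal{F}$, and they are homeomorphisms. The last claim follows from
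$$d(h(\sigma z),G(h(z)))\leq d(h(\sigma z),\pi_0(\sigma z))+d(G(\pi_0(z)),G(h(z))).\qedhere$$
\end{proof}

Define $T\colon\R\to[0,1]$ by $T(a)=\operatorname{dist}(3a,2\Z)$. This map is piecewise affine with slopes $\pm3$. An interval $I$ of length $|I|\leq1/3$ has at most one turning point in its interior, so
\begin{equation}\label{expand}
|T(I)|\geq\tfrac32|I|.
\end{equation}
For $m\geq1$ let
$$K_m=\{(w_i)\in[0,1]^{\Z}: w_{i+m}=T(w_i)\text{ for every }i\in\Z\},$$
endowed with the shift, and let $K_0$ be a point.

\begin{proposition}\label{knaster}
The shift on $K_m$ is a finite-to-one open factor of an expansive homeomorphism with the shadowing property and dense periodic points. If $m\geq1$, it is not expansive.
\end{proposition}

\begin{proof}
We may assume that $m\geq1$. The shift on the solenoid
$$Y_m=\{(w_i)\in(\R/2\Z)^{\Z}: w_{i+m}=3w_i\text{ for every }i\in\Z\}$$
is the inverse limit of an expanding endomorphism of the $m$-torus, whose eigenvalues are the $m$-th roots of $3$. So it is expansive, has the shadowing property and has dense periodic points (see \cite{AH}).

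Applying $w\mapsto\operatorname{dist}(w,2\Z)$ to each coordinate gives a map $Y_m\to K_m$ that commutes with the shifts. It is onto, since we can lift $m$ consecutive coordinates far in the past, iterate them and use compactness. Suppose that $w$ and $w'$ have the same image, so that $w_i'=\pm w_i$ for every $i$. If $w_i\neq-w_i$, then $w_{i-m}\neq-w_{i-m}$ and the signs at $i$ and $i-m$ coincide. Thus one sign works for each residue class modulo $m$. It follows that $K_m$ is the quotient of $Y_m$ by the group $\{\pm1\}^m$ of antipodal maps, and the quotient map by a finite group is open.

Finally, for small $a>0$, consider two points of $K_m$ that vanish outside the class $m\Z$ and satisfy $w_{-jm}=3^{-j}(1/3\pm a)$ for $j\geq0$. Their coordinates of positive index agree, and all the others differ by at most $2a$. Hence the shift is not expansive.
\end{proof}

\section{Folding the handles}

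In this section we insert the systems $K_m$ in the handles of a diffeomorphism. A \emph{$k$-handle} is a smoothly embedded copy of $D^k\times D^{n-k}$ in $M$, where $D^j$ denotes a closed Euclidean ball of dimension $j$.

\begin{definition}
A homeomorphism $\varphi$ is \emph{fitted} to a finite family of pairwise disjoint $k$-handles if, for any handles $H,H'$ of the family, $H\cap\varphi^{-1}(H')$ is a finite disjoint union of sets $U_j\times D^{n-k}$, with $U_j\subset\inte D^k$, on which
$$\varphi(x,\xi)=(\alpha_j(x),e_j(\xi)).$$
Here $\alpha_j^{-1}\colon D^k\to U_j$ is a contracting diffeomorphism and $e_j\colon D^{n-k}\to\inte D^{n-k}$ is a smooth embedding. The sets $U_j\times D^{n-k}$ are called \emph{boxes}.
\end{definition}

We use the following classical theorem in the form given by its proof, which starts from the handle decomposition of a fine triangulation.

\begin{theorem}[\cite{Sm,Sh,SS}, see also \cite{Fr}]\label{fitted}
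Let $f$ be a diffeomorphism of $M$ and $\delta>0$. There are a diffeomorphism $f_0$ with $d(f,f_0)<\delta$ and a handle decomposition
$$\emptyset=M_{-1}\subset M_0\subset\dots\subset M_n=M,$$
in which $M_k$ is obtained from $M_{k-1}$ by attaching finitely many pairwise disjoint $k$-handles of diameter less than $\delta$, such that for every $k$ we have $f_0(M_k)\subset\inte M_k$ and $f_0$ is fitted to the $k$-handles.
\end{theorem}

We denote by $N_k$ the union of the $k$-handles and call $L_k=M_k\setminus M_{k-1}\subset N_k$ the \emph{level} $k$. Note that $L_n=\inte N_n$.

\subsection{The fold}

Fix $k\leq n-1$ and put $m=n-k-1$. After rescaling, $D^{m+1}$ is a ball of radius $R$ in $\R^m\times\R$, centered at the origin, that contains $[-3,3]^{m+1}$ in its interior. Its points are written $(y,t)$, and the $t$-direction is called \emph{vertical}. Fix an increasing diffeomorphism $\rho\colon\R\to(-1,2)$ that is the identity on $[0,1]$, and define
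$$\Phi(y_1,\dots,y_m)=(\rho(y_2),\dots,\rho(y_m),T(y_1)).$$
If $m=0$, then $\Phi$ is the identity of a point. The map $\Phi$ is finite-to-one on bounded sets. The $r$-th coordinate of $\Phi^m(y)$ is $T(\rho^{r-1}(y_r))$, so $\Phi^m$ takes values in $[0,1]^m$ and acts on this cube as $T\times\dots\times T$. Since $\Phi$ folds only one coordinate at a time, it lifts to an embedding of Lozi type with one extra dimension.

\begin{lemma}\label{lozi}
Let $e_j\colon D^{m+1}\to\inte D^{m+1}$ be finitely many smooth embeddings with disjoint images. There is a homeomorphism $v$ of $D^{m+1}$, equal to the identity near the boundary, such that for every $j$
$$v(e_j(D^{m+1}))\subset[-1,2]^m\times(-1,1)\qquad\text{and}\qquad v(e_j(y,0))\in\{\Phi(y)\}\times\R.$$
\end{lemma}

\begin{proof}
If $m=0$, it is enough to squeeze the images into $(-1,1)$. Suppose that $m\geq1$. Choose $\kappa>0$ and numbers $b_j$ such that the intervals $[b_j-\kappa R,b_j+\kappa R]$ are pairwise disjoint and contained in $(-1,1)$. The maps
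$$e_j'(y,t)=(\rho(y_2),\dots,\rho(y_m),\kappa t,\,b_j\pm\kappa y_1)$$
are smooth embeddings of $D^{m+1}$ with disjoint images. We choose each sign so that $e_j'$ and $e_j$ have the same orientation. Since $m+1\geq2$, the complement of finitely many disjoint smooth discs in $\inte D^{m+1}$ is connected. So the disc theorem \cite[Chapter 8]{Hir}, applied to one disc at a time, gives a diffeomorphism $v'$ with compact support in $\inte D^{m+1}$ such that $v'\circ e_j=e_j'$ for every $j$.

Let $\beta\colon\R\to[0,1]$ be a Lipschitz function with $\beta(b_j+\kappa a)=T(a)$ for all $j$ and $|a|\leq R$. Let $\chi$ be a smooth function with compact support in $\inte D^{m+1}$ that equals $1$ on $[-3,3]^{m+1}$. Denote by $v''$ the time-one map of the Lipschitz vector field $\chi(y,t)\beta(t)\,\partial/\partial y_m$, and put $v=v''\circ v'$. As $T$ is even, we get
$$v(e_j(y,t))=(\rho(y_2),\dots,\rho(y_m),\,T(y_1)+\kappa t,\,b_j\pm\kappa y_1).$$
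Since $\kappa R<1$, both properties follow.
\end{proof}

\subsection{Folding one level}\label{level}

Let $\varphi$ be fitted to a family of $k$-handles, with $k\leq n-1$, and let $N$ be their union. Choose a closed ball $B\subset\inte D^k$ whose interior contains all the sets $U_j$. If $k=0$, then $B=D^0$. We define three maps $u$, $c$ and $\theta$. Each one preserves every handle of the family and is the identity outside their interiors.

\emph{The fold $u$.} Given a handle $H$, apply Lemma \ref{lozi} to the embeddings $e_j$ of the boxes that are mapped into $H$. Their images are disjoint because $\varphi$ is injective. Let $(v_s)_{s\in[0,1]}$ be the Alexander isotopy from the identity to $v$. Let $\tau\colon D^k\to[0,1]$ be continuous, equal to $1$ on $B$ and to $0$ near $\partial D^k$. On $H$ we define the homeomorphism
$$u(x,y,t)=(x,v_{\tau(x)}(y,t)).$$

\emph{The collapse $c$.} Let $\ell\colon D^k\times\R^m\to[0,1]$ be continuous, equal to $1$ on $B\times[-1,2]^m$, and with compact support in $\inte D^k\times(-3,3)^m$. For $a\in[0,1]$, let $c_a\colon\R\to\R$ be the continuous map that vanishes on $[-a,a]$, is the identity outside $(-2,2)$, and is affine on the two remaining intervals. On each handle we define
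$$c(x,y,t)=(x,y,c_{\ell(x,y)}(t)).$$
Replacing $c_a(t)$ by $(1-s)c_a(t)+st$, with $s>0$ small, we see that $c$ is a uniform limit of homeomorphisms supported in the interiors of the handles. Taking unions over all the handles of the family, let
\begin{gather*}
Z=\{(x,y,t):(x,y)\in\supp\ell,\ |t|\leq\ell(x,y)\},\\
Z^\circ=\{(x,y,t):|t|<\ell(x,y)\},\qquad S=\supp\ell\times\{0\}.
\end{gather*}
Then $S$ is compact and nowhere dense, $c^{-1}(S)=Z$, and $c$ maps $M\setminus Z$ homeomorphically onto $M\setminus S$. Every non-trivial fiber of $c$ is a vertical segment that lies, except for its endpoints, in the open set $Z^\circ$.

\emph{The perturbation $\theta$.} If $z=(x,y,t)$ belongs to the $j$-th box and $\alpha_j(x)\in B$, then $u(\varphi(z))\in Z^\circ$ by Lemma \ref{lozi}. Let $F\subset Z^\circ$ be the compact set formed by the images under $u\circ\varphi$ of all such points with $t=0$. Since $\alpha_j$ is injective and $\Phi$ is finite-to-one, $F$ meets every vertical line in a finite set. Put
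$$O=Z^\circ\setminus F.$$
A homeomorphism $\theta$ is \emph{admissible} if it is the identity outside $O$, preserves each handle, and moves $x$-coordinates by less than the distance from $\bigcup_jU_j$ to $D^k\setminus B$. The last condition is void if $k=0$. Note that the identity is admissible.

For an admissible $\theta$ we consider
$$G=c\circ\theta\circ u\circ\varphi.$$
Since $\theta$ fixes the points of $F$, we have
\begin{equation}\label{formula}
G(x,y,0)=(\alpha_j(x),\Phi(y),0)
\end{equation}
whenever $(x,y,0)$ belongs to the $j$-th box and $\alpha_j(x)\in B$. Let $\Sigma$ be the subshift of finite type formed by the sequences of boxes in which each box is mapped by $\varphi$ into the handle that contains the next one.

\begin{lemma}\label{onelevel}
The map $G$ has the following properties.
\begin{enumerate}
\item If $z$, $G(z)$ and $G^2(z)$ belong to $N$, then $G(z)\in S$. If also $z\in S$, then $G(z)$ is given by \eqref{formula}.
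\item There is $\eta>0$ such that, if $C$ is a continuum with $G^i(C)\subset N$ and $\diam G^i(C)\leq\eta$ for every $i\geq0$, then $G(C)$ is a point.
\item The shift on $\{z\in X_G:z_i\in N\text{ for every }i\}$ is conjugate to the shift on $\Sigma\times K_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $G^{-1}(N)=\varphi^{-1}(N)$, both $z$ and $G(z)$ belong to boxes. Say that $z=(x,y,t)$ is in the $j$-th one. The maps $u$ and $c$ preserve $x$-coordinates, so the $x$-coordinate of $G(z)$ is obtained from $\alpha_j(x)$ by the action of $\theta$ alone. This coordinate lies in some $U_{j'}$, and admissibility gives $\alpha_j(x)\in B$. Hence $u(\varphi(z))\in Z^\circ$. As $\theta$ preserves $Z^\circ$, we get $G(z)\in S$. If $z\in S$, then $t=0$ and \eqref{formula} applies.

(2) Choose $\eta$ so that every subset of a handle with diameter at most $\eta$ has diameter at most $1/3$ in the coordinates of the handle. Each $C_i=G^i(C)$ is connected, so it lies in a single box. By (1), for $i\geq1$ it lies in $S$ and is mapped by \eqref{formula}. The maps $\alpha_j$ expand distances by a uniform factor greater than one, so the $x$-projection of $C_1$ is a point. Suppose that the projection of $C_1$ to some coordinate $y_r$ is a non-trivial interval. Then the projection of $C_{1+m}$ to that coordinate is a non-trivial subinterval of $[0,1]$. By \eqref{expand}, its length is multiplied by at least $3/2$ every $m$ further steps. This contradicts the choice of $\eta$, and so $C_1$ is a point.

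(3) By (1), a full orbit in $N$ has the form $z_i=(x_i,y^i,0)$ and follows \eqref{formula}. In particular $y^i\in[0,1]^m$, and $y^i=(w_i,\dots,w_{i+m-1})$ for a unique $w\in K_m$. We send $z$ to the pair formed by its sequence of boxes $(j_i)\in\Sigma$ and by $w$. This map is continuous and commutes with the shifts. Since the maps $\alpha_j^{-1}$ are contractions, for each $(j_i)\in\Sigma$ there is exactly one sequence $x_i\in U_{j_i}$ with $\alpha_{j_i}(x_i)=x_{i+1}$. Together with any $w\in K_m$, it defines an orbit by \eqref{formula}. Hence the map is a bijection.
\end{proof}

\subsection{The sources}

The $n$-handles have no stable direction to fold, so we apply the previous construction to the inverse map. A map is \emph{nowhere locally constant} if it is not constant on any non-empty open set.

\begin{proposition}\label{sources}
Let $f_0$ and $\delta$ be as in Theorem \ref{fitted}. There are a homeomorphism $f_1$ of $M$, a continuous nowhere locally constant map $q\colon L_n\to M$ and $\eta>0$ with the following properties.
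\begin{enumerate}
\item We have $f_1=f_0$ on $M_{n-1}$ and $d(f_1^{-1},f_0^{-1})<2\delta$.
\item If $C\subset L_n$ is a continuum with $\diam f_1^{-i}(C)\leq\eta$ for every $i\geq0$, then $q$ is constant on $C$.
\item If the $f_1$-orbits of $z$ and $z'$ lie in $L_n$ and $q(f_1^i(z))=q(f_1^i(z'))$ for every $i\in\Z$, then $z=z'$.
\item The restriction of $f_1^{-1}$ to the maximal invariant subset of $L_n$ is conjugate to the shift on $\Sigma_n\times K_{n-1}$, where $\Sigma_n$ is a non-empty finite union of periodic orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\varphi=f_0^{-1}$ sends each $n$-handle into the interior of an $n$-handle. So it is fitted to these balls, regarded as $0$-handles, and each ball is a box. We apply Subsection \ref{level} with $k=0$, $m=n-1$ and $\theta$ equal to the identity. This gives a map $G=c\circ u\circ f_0^{-1}$ with $d(G,f_0^{-1})<\delta$ and $G(N_n)\subset S\subset L_n$.

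The hypotheses of Lemma \ref{brown} hold for $A=M_{n-1}$, because $c$ and its approximations are supported in $L_n$. Let $h\colon X_G\to M$ be given by that lemma, and define
$$f_1=h\circ\sigma^{-1}\circ h^{-1}\qquad\text{and}\qquad q=\pi_1\circ h^{-1}|_{L_n}.$$
The bijection $h$ maps $\pi_0^{-1}(A)$ onto $A$, so it maps $\pi_0^{-1}(L_n)$ onto $L_n$. If $z\in X_G$ and $z_0\in A$, then $z_{-1}=f_0(z_0)\in A$. Hence $f_1=f_0$ on $A$, and (1) holds if $h$ is close enough to $\pi_0$.

For $C$ as in (2), the continua $\pi_i(h^{-1}(C))=\pi_0(h^{-1}(f_1^{-i}(C)))$, with $i\geq0$, form a forward orbit of $G$ in $N_n$. They are uniformly small if $\eta$ is small, so Lemma \ref{onelevel}(2) shows that $q(C)$ is a point. Item (3) holds because the values of $q$ along the orbit of $z$ are the coordinates of $h^{-1}(z)$. Item (4) follows from Lemma \ref{onelevel}(3), since each ball is mapped into exactly one ball.

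It remains to see that $q$ is nowhere locally constant. Every non-empty open subset of $X_G$ contains a set $\pi_{-j}^{-1}(V)$ with $V$ open and non-empty, and the image of this set under $\pi_1$ is $G^{j+1}(V)$. So it suffices to show that no iterate of $G$ maps such a $V$ to a point. If $u(\varphi(V))\not\subset Z$, then $G(V)$ contains a non-empty open set, and we argue by induction. Otherwise $u(\varphi(V))$ is an open subset of $Z$. As $m\geq1$, the set $G(V)$ then contains a non-trivial continuum in $S$. By \eqref{formula}, $G$ is a finite-to-one map from $S$ to itself, so all the images of this continuum are non-trivial.
\end{proof}

\section{Asymptotic continua}

In this section we prove Theorem \ref{density}. After folding, a continuum with small orbit can only be lost by entering a fiber of the collapse. The next lemma gives the perturbation that prevents this. By a \emph{vertical segment} in $\R^n$ we mean a non-trivial compact segment parallel to the last axis.

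\begin{lemma}\label{segments}
Let $O\subset\R^n$ be a bounded open set, with $n\geq2$. For each $l\in\N$, let $q_l$ be a continuous nowhere locally constant map from an open set $V_l\subset O$ to a metric space. Then there are homeomorphisms $\theta$ of $\R^n$, equal to the identity outside $O$ and arbitrarily close to the identity, such that $q_l$ is non-constant on $\theta^{-1}(J)$ whenever $J$ is a vertical segment and $\theta^{-1}(J)\subset V_l$.
\end{lemma}

\begin{proof}
The homeomorphisms that are the identity outside $O$ form a complete metric space under uniform convergence of the maps and their inverses. Fix $l$, a compact set $A\subset V_l$ and $\gamma>0$. Let $\mathcal{B}$ be the set of those $\theta$ for which there is a vertical segment $J$ of length $\gamma$ such that $\theta^{-1}(J)\subset A$ and $q_l$ is constant on $\theta^{-1}(J)$. This set is closed, and countably many sets of this kind cover all the homeomorphisms that fail the conclusion. By Baire's theorem, it is enough to prove that $\mathcal{B}$ has empty interior.

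Fix $\theta$ and a small $s>0$ with $(2^{n-1}+1)s\leq\gamma$. Cut $\R^n$ into horizontal layers of height $s$ and tile each layer by a grid of closed cubes of side $s$. In successive layers, translate the grid horizontally by the vectors of $\{0,s/2\}^{n-1}$, taken in cyclic order. The \emph{core} of a cube is the set of its points whose horizontal coordinates differ by at most $s/4$ from those of the center. A vertical segment of length $\gamma$ crosses $2^{n-1}$ consecutive layers. Hence it crosses the core of some cube from bottom to top.

If $s$ is small, every cube $Q$ that meets $\theta(A)$ is contained in $\theta(V_l)$. In the interior of each such cube choose two points where $q_l\circ\theta^{-1}$ takes different values, and neighborhoods $E_1,E_2$ of them whose images under $q_l\circ\theta^{-1}$ are disjoint. There is a homeomorphism $\omega$ of $Q$, fixing the boundary, such that $\omega(E_1)$ and $\omega(E_2)$ each contain a full horizontal section of the core. Indeed, we first move the two points to different heights on the vertical axis of $Q$, and then stretch horizontally inside two disjoint thin slabs. Extend $\omega$ by the identity to all the other cubes.

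Let $J$ be a vertical segment of length $\gamma$ with $(\omega\circ\theta)^{-1}(J)\subset A$, and let $Q$ be a cube whose core it crosses. Since $\omega$ preserves $Q$, this cube meets $\theta(A)$. So $J$ meets both $\omega(E_1)$ and $\omega(E_2)$, and $q_l$ is not constant on $(\omega\circ\theta)^{-1}(J)$. Thus $\omega\circ\theta\notin\mathcal{B}$. As $\omega$ is the identity outside $O$ and $\omega\circ\theta\to\theta$ when $s\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Choose $\delta\in(0,\eps/4)$ such that $d(a,b)<2\delta$ implies $d(f(a),f(b))<\eps/4$. Let $f_0$ be given by Theorem \ref{fitted}, and let $f_1$ and $q$ be given by Proposition \ref{sources}. For $z\in M$, the point $z'=f_0^{-1}(f_1(z))$ satisfies $d(z,z')<2\delta$ and $f_1(z)=f_0(z')$. Hence $d(f,f_1)<\eps/2$.

For each $k\le n-1$, the map $f_1$ is fitted to the $k$-handles, and we apply Subsection \ref{level} with $\varphi=f_1$. Different handles have disjoint interiors, so the constructions for the different values of $k$ do not interfere. We keep the notation $u,c,\theta$ for the combined maps and $Z,Z^\circ,S,F,O$ for the unions of the corresponding sets. Put $g_0=u\circ f_1$ and, for admissible $\theta$,
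$$G=c\circ\theta\circ g_0.$$
Then $G(M_k)\subset\inte M_k$ for every $k$, and $d(G,f_1)<\delta$. On $G^{-1}(N_k)=f_1^{-1}(N_k)$ the map $G$ agrees with the one constructed for level $k$ alone, so Lemma \ref{onelevel} applies to each $k\leq n-1$.

\smallskip
\emph{Step 1: the choice of $\theta$.} A point $z\notin S$ has exactly one $G$-preimage, namely
$$\Gamma(z)=g_0^{-1}\bigl((c|_{M\setminus Z})^{-1}(z)\bigr).$$
The map $\Gamma\colon M\setminus S\to M$ is an open embedding, and it does not depend on $\theta$. On $L_n$ it agrees with $f_1^{-1}$, and $\Gamma(L_n)\subset L_n$. For $l\geq0$, let $W_l$ be the open set of points at which $\Gamma^l$ is defined and takes a value in $L_n$. Put $W=\bigcup_lW_l$.

We claim that $W$ is dense. Since $S$ is closed and nowhere dense, the domain of each $\Gamma^l$ is open and dense. So the points $z$ at which all the iterates $\Gamma^l(z)$ are defined form a dense set. For such a point, the level of $\Gamma^l(z)$ does not decrease with $l$, and hence it is eventually equal to some $k$. If $k\leq n-1$, Lemma \ref{onelevel}(1) shows that $\Gamma^l(z)\in S$ for large $l$, which is impossible. Thus $k=n$ and $z\in W$, as claimed.

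The set $M\setminus W$ is therefore closed and nowhere dense, and it is non-empty because it contains $S$. So the function $d(\cdot,M\setminus W)$ is nowhere locally constant. Each map $q\circ\Gamma^l\colon W_l\to M$ is also nowhere locally constant. We compose these maps with $g_0^{-1}$, restrict them to $O$, and apply Lemma \ref{segments} in the coordinates of each handle. This gives an admissible $\theta$ such that, for every vertical segment $J\subset O$, the arc $I=(\theta\circ g_0)^{-1}(J)$ satisfies:
\begin{enumerate}
\item[(a)] $I$ meets $W$;
\item[(b)] if $I\subset W_l$, then $q\circ\Gamma^l$ is not constant on $I$.
\end{enumerate}
We fix this $\theta$. The map $G$ is a uniform limit of homeomorphisms, so Lemma \ref{brown}, with $A=\emptyset$, gives a homeomorphism $g$ of $M$ that is conjugate to $\sigma\colon X_G\to X_G$ and satisfies $d(g,G)<\eps/4$. Then $d(f,g)<\eps$, and it remains to prove that $\sigma$ is cw-expansive.

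Let $\eta>0$ be smaller than the constants of Lemma \ref{onelevel}(2) and Proposition \ref{sources}, and smaller than the distance from $G(M_k)$ to $M\setminus M_k$ for every $k\leq n-1$. Since $\pi_0$ is uniformly continuous, it is enough to show that there is no non-trivial continuum $\mathcal{C}\subset X_G$ whose projections $C_i=\pi_i(\mathcal{C})$ all have diameter at most $\eta$. Suppose that $\mathcal{C}$ is such a continuum. Note that $G(C_i)=C_{i+1}$ and that some $C_i$ is non-trivial.

\smallskip
\emph{Step 2: the continuum is asymptotic in the future.} Let $k$ be the least integer such that some $C_i$ meets $M_k$. If $k=n$, then every $C_i$ lies in $L_n$ and $f_1(C_i)=C_{i+1}$. By items (2) and (3) of Proposition \ref{sources}, every $C_i$ is a point, which is a contradiction. So $k\leq n-1$. If $C_i$ meets $M_k$, the choice of $\eta$ gives $C_{i+1}\subset M_k$. As no $C_i$ meets $M_{k-1}$, we get $C_i\subset L_k$ for all large $i$. By Lemma \ref{onelevel}(2), $C_i$ is a point for all large $i$.

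\smallskip
\emph{Step 3: there are no asymptotic continua.} By Step 2, there is $i$ such that $C_i$ is non-trivial and $C_{i+1}$ is a point. Then $\theta(g_0(C_i))$ is a non-trivial continuum in a fiber of $c$, so it is a vertical segment. Except possibly for its endpoints, it lies in $Z^\circ$, and it meets $F$ in a finite set. Hence it contains a vertical segment $J\subset O$.

By (a), the arc $I=(\theta\circ g_0)^{-1}(J)\subset C_i$ meets one of the open sets $W_l$. After shortening $J$, we may assume that $I\subset W_l$. Every point of $C_j$ has a $G$-preimage in $C_{j-1}$, and points outside $S$ have only one preimage. Therefore the arc $I'=\Gamma^l(I)\subset L_n$ satisfies
$$f_1^{-j}(I')=\Gamma^{l+j}(I)\subset C_{i-l-j}\qquad\text{for every }j\geq0.$$
All these sets have diameter at most $\eta$, so $q$ is constant on $I'$ by Proposition \ref{sources}(2). This contradicts (b) and completes the proof.
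\end{proof}

\section{The non-wandering set and generic homeomorphisms}

In this section we describe the recurrent dynamics of the examples and prove Corollary \ref{generic}. We use three known facts about homeomorphisms of compact metric spaces. Expansive homeomorphisms with the shadowing property have the L-shadowing property \cite[Proposition 3]{CC}. This property passes to factors under continuous, open and onto maps \cite[Theorem 4.3]{ACCV}. Finally, a homeomorphism with the L-shadowing property has finitely many chain recurrent classes, and each class that is not expansive contains arbitrarily small topological semi-horseshoes \cite[Theorem B]{ACCV}.

\begin{proof}[Proof of Theorem \ref{omega}]
We work with $\sigma\colon X_G\to X_G$, which is conjugate to $g$. Let $\Lambda_k$ be the set of orbits contained in $L_k$. For $k\leq n-1$, a full orbit in $N_k$ lies in the boxes, and hence in $L_k$. So Lemma \ref{onelevel}(3) identifies $\Lambda_k$ with $\Sigma_k\times K_{n-k-1}$, for a possibly empty subshift of finite type $\Sigma_k$. By Proposition \ref{sources}(4), $\Lambda_n$ is identified with $\Sigma_n\times K_{n-1}$, with time reversed.

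Suppose that $z_i\notin M_k$ and $z_{i+1}\in M_k$. Since $G(M_k)\subset\inte M_k$, every $z'$ near $z$ satisfies $z'_i\notin M_k$ and $z_j'\in M_k$ for all $j\geq i+2$. So $z$ is wandering, and hence $\Omega(\sigma)\subset\bigcup_k\Lambda_k$.

Now let $z\in\Lambda_k$ be non-wandering, with $k\leq n-1$. An orbit that starts near $z$ and returns near $z$ stays in $L_k$ in the meantime, because the level never increases. Thus every finite block of the sequence of boxes of $z$ extends to a periodic sequence of $\Sigma_k$, and this sequence of boxes belongs to $\Omega(\Sigma_k)$. Conversely, periodic points are dense in $\Omega(\Sigma_k)\times K_{n-k-1}$ and in $\Sigma_n\times K_{n-1}$, by Proposition \ref{knaster}. We conclude that $\Omega(\sigma)$ is the disjoint union
$$(\Sigma_n\times K_{n-1})\ \sqcup\ \bigsqcup_{k=0}^{n-1}\Omega(\Sigma_k)\times K_{n-k-1}.$$

Each $\Omega(\Sigma_k)$ is a subshift of finite type. Expansivity and shadowing are preserved by finite products, finite disjoint unions and time reversal. So Proposition \ref{knaster} shows that $\sigma|_{\Omega(\sigma)}$ is a finite-to-one open factor of an expansive homeomorphism with the shadowing property. Hence it has finite entropy and the L-shadowing property. Since $\Sigma_n\neq\emptyset$ and $n\geq2$, it is not expansive. Its periodic points are dense, so it is the union of its finitely many chain recurrent classes. One of these is not expansive, and therefore contains arbitrarily small topological semi-horseshoes.
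\end{proof}

For the last proof we follow the idea of half cw-expansivity from \cite{AAV}, which is also the route taken on surfaces in \cite{Ar}.

\begin{proof}[Proof of Corollary \ref{generic}]
Call a continuum $C$ \emph{$a$-small} for $f$ if $\diam f^i(C)\leq a$ for every $i\in\Z$. Let $\mathcal{U}_a$ be the set of $f\in\mathcal{H}(M)$ for which every $a$-small continuum has diameter less than $a/2$. Taking Hausdorff limits of continua, we see that the complement of $\mathcal{U}_a$ is closed. A cw-expansive element of $\mathcal{H}(M)$ belongs to $\mathcal{U}_a$ for all small $a$. So, by Corollary \ref{every}, the set $\bigcup_{a<1/r}\mathcal{U}_a$ is open and dense for every $r\geq1$. Thus a generic $f$ belongs to $\mathcal{U}_a$ for arbitrarily small values of $a$.

Let $f\in\mathcal{U}_a$, and write $x\sim y$ if $x$ and $y$ belong to an $a$-small continuum. Every $a$-small continuum is $a/2$-small, so the union of two of them that intersect is again $a$-small. Hence $\sim$ is an invariant equivalence relation. It is closed, again by taking Hausdorff limits, and its classes are continua of diameter at most $a/2$. The quotient is a compact metrizable space, and the preimage of a continuum under the quotient map is a continuum. By compactness, there is $\eta>0$ such that the preimage of any set of diameter at most $\eta$ has diameter at most $a$. So the preimage of an $\eta$-small continuum of the quotient is $a$-small, and it is contained in a single class. This proves that the quotient is cw-expansive.
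\end{proof}

The perturbation $\theta$ prevents stable and unstable sets from sharing a continuum, but it does not force them to meet. For this reason our argument gives no shadowing outside the non-wandering set, and in particular it does not produce cw-hyperbolic homeomorphisms in the sense of \cite{ACCV2}. We leave the following question open.

\begin{question}\label{question}
Does every closed manifold of dimension at least three support a transitive cw-expansive homeomorphism? Can it be chosen with the L-shadowing property on the whole manifold?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAV} M. Achigar, A. Artigue and J. Vieitez, \emph{New cw-expansive homeomorphisms of surfaces}, arXiv preprint.

\bibitem{AH} N. Aoki and K. Hiraide, \emph{Topological theory of dynamical systems}, North-Holland Math. Library 52, 1994.

\bibitem{Ar} A. Artigue, \emph{Generic surface homeomorphisms are almost continuum-wise expansive}, Fund. Math. 271 (2025), 157--172.

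\bibitem{ACCV} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Beyond topological hyperbolicity: the L-shadowing property}, arXiv:1902.07578.

\bibitem{ACCV2} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Continuum-wise hyperbolicity}, J. Differential Equations 378 (2024).

\bibitem{ACC} A. Artigue, B. Carvalho and J. Cueto, \emph{$C^1$-generic continuum-wise expansive surface diffeomorphisms}, arXiv:2603.12909.

\bibitem{BM} M. Barge and J. Martin, \emph{The construction of global attractors}, Proc. Amer. Math. Soc. 110 (1990), 523--525.

\bibitem{Br} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. 11 (1960), 478--483.

\bibitem{CC} B. Carvalho and W. Cordeiro, \emph{Positively $n$-expansive homeomorphisms and the L-shadowing property}, J. Dynam. Differential Equations 31 (2019).

\bibitem{EK} R. Edwards and R. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

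\bibitem{Fr} J. Franks, \emph{Homology and dynamical systems}, CBMS Regional Conf. Ser. in Math. 49, Amer. Math. Soc., 1982.

\bibitem{FR} J. Franks and C. Robinson, \emph{A quasi-Anosov diffeomorphism that is not Anosov}, Trans. Amer. Math. Soc. 223 (1976), 267--278.

\bibitem{Hi} K. Hiraide, \emph{Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. 27 (1990), 117--162.

\bibitem{Hir} M. Hirsch, \emph{Differential topology}, Graduate Texts in Math. 33, Springer, 1976.

\bibitem{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. 45 (1993), 576--598.

\bibitem{Le} J. Lewowicz, \emph{Expansive homeomorphisms of surfaces}, Bol. Soc. Brasil. Mat. 20 (1989), 113--133.

\bibitem{Mu} S. M\"uller, \emph{Uniform approximation of homeomorphisms by diffeomorphisms}, Topology Appl. 178 (2014), 315--319.

\bibitem{Mun} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

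\bibitem{SDV} A. Sarmiento, D. Danton and V. Pardini Val\'erio, \emph{Anomalous cw-expansive homeomorphisms on compact surfaces of higher genus}, arXiv:2512.24904.

\bibitem{Sh} M. Shub, \emph{Structurally stable diffeomorphisms are dense}, Bull. Amer. Math. Soc. 78 (1972), 817--818.

\bibitem{SS} M. Shub and D. Sullivan, \emph{Homology theory and dynamical systems}, Topology 14 (1975), 109--132.

\bibitem{Sm} S. Smale, \emph{Stability and isotopy in discrete dynamical systems}, in: Dynamical Systems (Salvador, 1971), Academic Press, 1973, 527--530.

\bibitem{Vi} J. Vieitez, \emph{Lyapunov functions and expansive diffeomorphisms on 3D-manifolds}, Ergodic Theory Dynam. Systems 22 (2002), 601--632.

\bibitem{Wa} P. Walters, \emph{On the pseudo orbit tracing property and its relationship to stability}, Lecture Notes in Math. 668, Springer, 1978, 231--244.

\end{thebibliography}

\end{document}
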